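\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\unif}{\boldsymbol{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
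\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp ergodicity criterion for McKean--Vlasov SPDEs\\ driven by transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the McKean--Vlasov equation on $\T^d$, $d\geq2$, with homogeneous, divergence-free transport noise is uniquely ergodic. For any square-summable noise without a spatial period, and at any intensity, the invariant probability measure is unique if and only if the top Lyapunov exponent at the uniform state is non-positive. If the exponent is negative, all solutions converge exponentially fast, uniformly in the initial data. In particular, strong noise always gives uniqueness, whereas weak noise never does when the uniform state is linearly unstable.
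\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper is about the invariant measures of the SPDE
\begin{equation}\label{eq:SPDE}
 \partial_t\rho=\Delta\rho+\nabla\cdot(\rho(\nabla W\ast\rho))+\sqrt2K\,\nabla\cdot(\rho\circ\xi)
\end{equation}
on the unit torus $\T^d$, $d\geq2$. Here $W$ is an interaction potential, $K>0$ is the noise intensity, and $\xi$ is a Gaussian, divergence-free, white-in-time velocity field acting in the Stratonovich sense. The state space is the set $\bar L^2$ of square-integrable probability densities. The uniform state $\unif$ solves \eqref{eq:SPDE} for every realisation of the noise, so $\delta_{\unif}$ is invariant. We ask when there is another invariant probability measure.

\paragraph{Stabilisation by strong noise.}
Without noise, an attractive potential can make $\unif$ unstable and create further steady states. Gess, Gvalani and Martini \cite[Thm.~2.1]{GGM} proved that a strong noise removes this multiplicity. They assume that $W\in C^2$, that the noise has a radially symmetric spectrum and more than four spatial derivatives, and that $K$ exceeds an explicit threshold. The threshold makes the top Lyapunov exponent $\lambda$ of the linearisation at $\unif$ negative. Their condition is only sufficient, and their argument gives no rate of convergence. It leaves open whether \eqref{eq:SPDE} ever has a second invariant measure for such a noise.

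\paragraph{The finite-dimensional picture.}
For a suitably non-degenerate SDE with a fixed point, Baxendale \cite{Bax} showed that the sign of $\lambda$ decides the matter. Near the fixed point, the logarithm of the distance to it behaves like a random walk with drift $\lambda$. The motion away from the fixed point is therefore transient, null recurrent or positive recurrent according as $\lambda$ is negative, zero or positive. This relies on the compactness of the unit sphere. For \eqref{eq:SPDE} the sphere is not compact, and a perturbation of $\unif$ at high frequency initially decays arbitrarily fast, whatever the value of $\lambda$. Our main result, Theorem~\ref{thm:main}, says that the criterion nevertheless survives. Informally, it reads as follows.

\begin{theorem}
Let $\xi$ be spatially homogeneous and without a non-zero period in $\T^d$. Then, for every $K>0$, the measure $\delta_{\unif}$ is the only invariant probability measure of \eqref{eq:SPDE} if and only if $\lambda\leq0$.
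\end{theorem}

\paragraph{Comments on the literature.}
The closest earlier work is \cite{GGM}. In the case $\lambda<0$ we keep its scheme of local stability and reachability, and prove both in a form that is uniform in the initial data. Upper bounds on $\lambda$ come from enhanced dissipation by transport noise \cite{GY,LTZ,CZHV}. The closed equation for the mean energy spectrum that we use is from \cite{Gal,LTZ}.

Non-uniqueness caused by a positive transverse exponent is the subject of stochastic persistence. F\"oldes and Stacy \cite{FS} develop an infinite-dimensional framework for it. Hairer and Stacy \cite{HS} prove such transitions for finite-dimensional fluid models, and point to the control of the projective process as the step needed for SPDEs. Lyapunov exponents of passive scalars, which correspond to $W=0$, are studied by Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY}, by Chemnitz and Chemnitz \cite{CC} and by Stacy \cite{Sta}. The principle that noise returns energy from high to low frequencies is central to \cite{HPRY}. We have not compared our linear estimates with \cite{Sta} in detail, and claim no priority for the finiteness of $\lambda$ when $W=0$.

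Our small-ball estimates adapt the localisation method of Carbery and Wright \cite{CW} and of Nazarov, Sodin and Volberg \cite{NSV}. The corrector of Subsection~\ref{sub:corrector} is a device from the theory of random matrix products \cite{BQ}, and the critical case follows Lamperti's method \cite{Lam}.

\section{Statement of the main result}
Let $\Z^d_0\defeq\Z^d\setminus\{0\}$ and $e_k(x)\defeq\mathrm e^{2\pi\mathrm i k\cdot x}$. We use the noise of \cite{GGM},
\[
 \xi(t,x)=\sum_{k\in\Z^d_0}\sum_{j=1}^{d-1}\theta_k\,v_k^{(j)}e_k(x)\,\dot B^{(j)}(t,k)\,.
\]
The vectors $v_k^{(j)}=v_{-k}^{(j)}$ form an orthonormal basis of $k^\perp$. The complex Brownian motions satisfy $\E\abs{B^{(j)}(t,k)}^2=t$ and are independent up to the relation $B^{(j)}(\cdot,-k)=\overline{B^{(j)}(\cdot,k)}$. Our standing assumptions are
\[
 \theta\in\ell^2(\Z^d_0;\R),\qquad\theta_k=\theta_{-k},\qquad\nabla W\in L^q(\T^d)\ \text{ for some }q\in(d,\infty)\,.
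\]
We call $\theta$ \emph{aperiodic} if $\supp\theta$ generates the group $\Z^d$, or equivalently if $\xi$ has no non-zero period in $\T^d$. This holds, for example, if $\theta_k\neq0$ whenever $\abs k=1$.

Let $\Phi_t$ be the solution operator, on mean-free square-integrable functions, of the linearisation
\begin{equation}\label{eq:linear}
 \partial_tg=\cL g+\sqrt2K\,\nabla\cdot(g\circ\xi)\,,\qquad\cL g\defeq\Delta g+\Delta W\ast g\,.
\end{equation}
The eigenvalues of $\cL$ are $\gamma_k\defeq-4\pi^2\abs k^2(1+\widehat W(k))$, and we put $\lambda_0\defeq\max_{k\in\Z^d_0}\Re\gamma_k$. The top Lyapunov exponent is
\[
 \lambda=\lambda(K)\defeq\lim_{t\to\infty}\frac1t\E\log\norm{\Phi_t}=\inf_{t>0}\frac1t\E\log\norm{\Phi_t}\in[-\infty,\lambda_0]\,.
\]
By Kingman's theorem it is also the almost sure limit of $t^{-1}\log\norm{\Phi_t}$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $K>0$ and let $\theta$ be aperiodic. Then $\delta_{\unif}$ is the only invariant probability measure of \eqref{eq:SPDE} if and only if $\lambda\leq0$. More precisely:
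\begin{enumerate}
\item[(i)] If $\lambda<0$, then $r_t\defeq\sup_{\rho_0\in\bar L^2}\norm{\rho_t-\unif}_{L^2}$ satisfies, for some $c,C>0$,
\[
 \E r_t\leq C\mathrm e^{-ct}\quad(t\geq1)\,,\qquad\limsup_{t\to\infty}\frac1t\log r_t\leq\lambda\quad\text{a.s.}
\]
For this part it suffices that $\supp\theta$ contains two non-parallel vectors.
\item[(ii)] If $\lambda=0$, then $\delta_{\unif}$ is the only invariant probability measure.
\item[(iii)] If $\lambda>0$, then for every $\rho_0\in\bar L^2\setminus\{\unif\}$,
\[
 \limsup_{S\to\infty}\frac1S\int_0^S\E\log\frac1{\norm{\rho_t-\unif}_{L^2}}\,\dd t<\infty\,.
\]
The time averages of the laws of $\rho_t$ are tight, and each of their limit points is an invariant probability measure $\mu$ with $\mu(\{\unif\})=0$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Thm.~2.1]{GGM} imply $\lambda<0$ by \cite[Thm.~6.2]{GGM}, and a non-trivial radially symmetric $\theta$ has non-parallel vectors in its support. Part (i) therefore contains that theorem. The next result shows that all three cases occur.

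\begin{theorem}\label{thm:K}
Let $\theta$ be aperiodic. Then $\lambda(K)$ is finite and continuous on $(0,\infty)$, tends to $\lambda_0$ as $K\to0$, and tends to $-\infty$ as $K\to\infty$.
\end{theorem}

Thus, if $\Re\widehat W\geq-1$ on $\Z^d_0$, uniqueness holds for every $K>0$. Otherwise it fails for all small $K$ and holds for all large $K$.

\begin{remark}
Other diffusivities follow by a time change, see \cite[Rem.~2.2]{GGM}. We do not prove that $\lambda(K)$ changes sign only once, nor that the measure $\mu$ in (iii) is unique. We also do not know whether (ii) and (iii) hold for periodic noise, for which \eqref{eq:linear} splits into subsystems that do not exchange energy.
\end{remark}

\paragraph{Technical obstructions.}
Parts (ii) and (iii) need lower bounds on solutions of \eqref{eq:linear} that hold with high probability, whereas only second moments can be computed. The bounds must be quantitative in the initial frequency, so that the low modes dominate the quadratic term of \eqref{eq:SPDE}. Finally, for rough noise there is no flow of diffeomorphisms, and it is not even clear that a solution cannot reach $\unif$ in finite time.

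\paragraph{Strategy of proof.}
Thanks to the Laplacian, solutions extend holomorphically to complex Cameron--Martin shifts of the noise. This turns second-moment lower bounds into bounds on all moments of a logarithm. We deduce that a perturbation of frequency $N$ loses only a factor of about $\exp(-N^{9/8})$ in unit time. Staying at frequency $N$ would cost $\exp(-cN^2)$, so the frequency must drop. This lets us construct a function $V(f)\approx-\log\norm f_{L^2}$ whose mean increment under $\Phi_1$ is exactly $-\lambda$. Near $\unif$ the same holds for \eqref{eq:SPDE} up to a very small error, and we conclude by one-dimensional recurrence arguments.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:solution} contains the basic estimates. Section~\ref{sec:linear} constructs $V$ and proves Theorem~\ref{thm:K}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} treats an example. The small-ball estimates are proved in Appendix~\ref{app:smallball}, which is independent of the rest.

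\section{Preliminaries and notation}\label{sec:prelim}
We write $L^2_0$ for the real, mean-free functions in $L^2(\T^d)$. Its norm and the corresponding operator norm are denoted by $\norm\cdot$. On its complexification, $\ip{\cdot,\cdot}$ is linear in the first argument. The norm of $L^p(\Omega)$, $1\leq p<\infty$, is $\norm\cdot_p$. The projection onto the modes $\abs k\leq R$ is $\pi_R$, and $P_l$ is the orthogonal projection of $\R^d$ onto $l^\perp$. Constants $c,C>0$ may change from line to line. They depend on the data of the equation, on the radius $R_0$ fixed below and on any subscripts. Numbered constants keep their value.

For a mean-free $f\neq0$ we use two notions of frequency,
\[
 N(f)\defeq\frac{\norm{\nabla f}}{\norm f}\,,\qquad A(f)\defeq\min_{k\in\Z^d_0}\Bigl(\abs k+\log\frac{\norm f}{\abs{\widehat f(k)}}\Bigr)\,.
\]
The modes $\abs k\leq N(f)/\pi$ carry at least $3/4$ of $\norm f^2$, so one of them satisfies $\abs{\widehat f(k)}^2\geq cN(f)^{-d}\norm f^2$. Hence
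\begin{equation}\label{eq:AN}
 1\leq A(f)\leq C_1N(f)\,.
\end{equation}
Since $\mathrm e^{-A(f)}=\max_k\mathrm e^{-\abs k}\abs{\widehat f(k)}/\norm f$, the function $A$ is continuous, and
\begin{equation}\label{eq:Acont}
 \norm{g-f}\leq\mathrm e^{-A(f)-2}\norm f\quad\Longrightarrow\quad A(g)\leq A(f)+1\,.
\end{equation}

In real form, $\sqrt2K\xi=\sum_n\sigma_n\dot B^n$ with independent real Brownian motions $B^n$, whose filtration is $(\cF_t)$. The $\sigma_n$ are the fields $2K\theta_lv_l^{(j)}\cos(2\pi l\cdot x)$ and $2K\theta_lv_l^{(j)}\sin(2\pi l\cdot x)$, with one $l$ from each pair $\pm l$. The matrix
\[
 Q\defeq\sum_n\sigma_n(x)\otimes\sigma_n(x)=2K^2\sum_l\theta_l^2P_l
\]
is constant. The Stratonovich term $\sum_n\sigma_n\cdot\nabla g\circ\dd B^n$ stands for $\frac12Q:\mathrm D^2g\,\dd t+\sum_n\sigma_n\cdot\nabla g\,\dd B^n$. Solutions are variational, that is, adapted with paths in $C([0,T];L^2)\cap L^2([0,T];H^1)$.

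Throughout, $f_t\defeq\rho_t-\unif$ denotes the solution of the \emph{nonlinear} equation with $f_0=f$. The solution operator of \eqref{eq:linear} from time $s$ to time $t$ is $\Phi_{s,t}$.

\section{Solution theory for the SPDE}\label{sec:solution}
\subsection{Well-posedness}
Suppose that a possibly complex $g$ solves $\dd g=(\Delta g+\nabla\cdot F)\,\dd t+\sum_n\sigma_n\cdot\nabla g\circ\dd B^n$. In It\^o's formula for $\norm g^2$ the martingale vanishes and the two corrections cancel. So, pathwise,
\begin{equation}\label{eq:identity}
 \frac{\dd}{\dd t}\norm g^2=-2\norm{\nabla g}^2-2\Re\ip{F,\nabla g}\leq\frac12\norm F^2\,.
\end{equation}

\begin{lemma}\label{lem:basic}
Equations \eqref{eq:SPDE} and \eqref{eq:linear} have unique global solutions in $\bar L^2$ and $L^2_0$ respectively. These are pathwise locally Lipschitz in the initial data, hence Feller and strong Markov. Moreover, with constants that do not depend on the noise:
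\begin{enumerate}
\item[(a)] There is $C_0\geq1$ such that $\Re\gamma_k\leq C_0-2\pi^2\abs k^2$ and, for both $g_t=f_t$ and $g_t=\Phi_tf$,
\begin{equation}\label{eq:energy}
 \frac{\dd}{\dd t}\norm{g_t}^2\leq-\norm{\nabla g_t}^2+2C_0\norm{g_t}^2\,.
\end{equation}
\item[(b)] For every large enough $R_0$, the set $\cX\defeq\{f:\unif+f\in\bar L^2,\ \norm f\leq R_0\}$ is forward invariant, and $f_1\in\cX$ for all initial data.
\item[(c)] $\norm{f_t-\Phi_tf}\leq C\sqrt t\,\mathrm e^{Ct}\norm f^2$.
\item[(d)] The Hilbert--Schmidt norm satisfies $\norm{\Phi_t}_{\mathrm{HS}}^2\leq Ct^{-d/2}\mathrm e^{2C_0t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\norm{f\,\nabla W\ast g}\leq\norm{\nabla W}\norm f\norm g$. The nonlinearity is thus locally Lipschitz from $L^2$ to $H^{-1}$, and the linear part is coercive. After truncation, \cite[Thm.~4.2.4]{LR} gives a unique local solution. It conserves mass, and it stays non-negative by the maximum principle \cite{Kry}. Therefore $\norm{\nabla W\ast f_t}_{L^q}=\norm{\nabla W\ast\rho_t}_{L^q}\leq\norm{\nabla W}_{L^q}$. The H\"older and Gagliardo--Nirenberg inequalities give
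\[
 \abs{\ip{\nabla W\ast f_t,\nabla f_t}}+\abs{\ip{f_t\nabla W\ast f_t,\nabla f_t}}\leq C\norm{f_t}\norm{\nabla f_t}+C\norm{f_t}^{1-d/q}\norm{\nabla f_t}^{1+d/q}\,.
\]
As $q>d$, Young's inequality yields (a) and global existence. Nash's inequality and $\norm{f_t}_{L^1}\leq2$ give $\norm{\nabla f_t}^2\geq c\norm{f_t}^{2+4/d}$, and (b) follows.

The Lipschitz dependence follows from \eqref{eq:identity} for the difference of two solutions. Its constants are deterministic, so we can choose versions that are continuous in the initial data, and $\Phi_t$ is a random bounded operator. For $w=f_t-\Phi_tf$, \eqref{eq:identity} gives $\frac{\dd}{\dd t}\norm w^2\leq C\norm w^2+C\norm{f_t}^4$, which proves (c).

For (d), take orthonormal $\phi_1,\dots,\phi_n$ and put $y_k\defeq\mathrm e^{-2C_0t}\sum_i\abs{\ip{\Phi_t\phi_i,e_k}}^2$ and $y\defeq\sum_ky_k$. Bessel's inequality gives $y_k\leq1$, so $\sum_k\abs k^2y_k\geq r^2(y-Cr^d)$ for every $r>0$. Optimising in $r$ and using (a), we get $y'\leq-cy^{1+2/d}$. Hence $y\leq Ct^{-d/2}$, uniformly in $n$.
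\end{proof}

We fix $R_0$ as in (b) and define the \emph{depth}
\[
 a(f)\defeq1+\log\frac{R_0+1}{\norm f}\,,\qquad a_t\defeq a(f_t)\,.
\]
Thus $a\geq1$ on $\cX$ and $a(0)=\infty$. By \eqref{eq:energy}, as long as $f_t\neq0$,
\begin{equation}\label{eq:depth}
 a_t'\geq\tfrac12N(f_t)^2-C_0\,.
\end{equation}
In particular $a_t+C_0t$ is non-decreasing, which we use freely. The same holds for $a(\Phi_tf)$.

\subsection{Reachability}
\begin{lemma}\label{lem:reach}
Suppose that $\supp\theta$ contains non-parallel vectors $l,m$. For all $t,\eps>0$,
\[
 \PP(\norm{\Phi_t}<\eps)>0\qquad\text{and}\qquad\PP\Bigl(\sup_{f\in\cX}\norm{f_t}<\eps\Bigr)>0\,.
\]
\end{lemma}
\begin{proof}
Choose $v\perp l$ such that $v\cdot k\neq0$ for all $k\in\Z^d_0$ not parallel to $l$. Define the shear $U_l^rg(x)\defeq g(x+rv\sin(2\pi l\cdot x))$. By the Riemann--Lebesgue lemma, $U_l^r$ converges weakly as $r\to\infty$ to the projection $\Pi_l$ onto the modes parallel to $l$. Define $U^r_m$ in the same way. Since $\Pi_m\Pi_l=0$, for every $R$ we can make $\norm{\pi_RU\pi_R}$ arbitrarily small for $U\defeq U_m^{r'}U_l^r$, by choosing first $r$ and then $r'$ large.

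Let $s=t/3$ and $\delta<s$. On $[s,s+\delta]$, add to \eqref{eq:linear} a drift $u\cdot\nabla g$ that performs these two shears in turn. This is a Cameron--Martin shift of the noise. Denote the new solution operators by $\Phi^u$. They still obey \eqref{eq:energy}, so
\[
 \mathrm e^{-C_0t}\norm{\Phi^u_t}\leq\norm{(1-\pi_R)\Phi_s}+\norm{\pi_R\Phi^u_{s,s+\delta}\pi_R}+\norm{\Phi_{s+\delta,2s+\delta}(1-\pi_R)}\,.
\]
By Lemma~\ref{lem:basic}(d), the outer terms tend to zero in probability as $R\to\infty$, uniformly in $\delta$. For the middle term, test the equation against the solution of $\partial_t\varphi=u\cdot\nabla\varphi$ with $\varphi_{s+\delta}=e_k$, $\abs k\leq R$. The terms containing $u$ cancel, and the $C^2$ norm of $\varphi$ is bounded independently of $\delta$. Hence
\[
 \E\abs{\ip{\Phi^u_{s,s+\delta}g-Ug,e_k}}^2\leq C_{R,U,t}\,\delta\norm g^2\,.
\]
Choosing $R$, then $U$, then $\delta$, we obtain $\PP(\norm{\Phi_t^u}<\eps)>0$. The Cameron--Martin theorem gives the first claim. The second follows, because Lemma~\ref{lem:basic} gives $\sup_{\cX}\norm{f_t}\leq R_0\norm{\Phi_{t-s,t}}+C\sqrt s\,R_0^2$ for all small $s$.
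\end{proof}

\subsection{Analytic dependence on the noise}
\begin{lemma}\label{lem:analytic}
Let $t>0$.
\begin{enumerate}
\item[(a)] Let $0<\eps\leq\frac12$, $\omega_\eps\defeq(1-2\eps)\lambda_0+2\eps C_0$, $\norm f=\norm\phi=1$ and $X\defeq\mathrm e^{-\omega_\eps t}\ip{\Phi_tf,\phi}$. If $\E\abs X^2\geq\mathrm e^{-M}$ with $M\geq2$, then
\[
 \bigl\|\log\abs X\bigr\|_p\leq C_p(1+\abs Q/\eps)M\log M\,,
\]
where $C_p$ depends only on $p$. This remains true if finitely many constant fields are added to the family $(\sigma_n)$.
\item[(b)] Let $f\in\cX$ and $\PP(f_t\neq0)>0$. Then $f_t\neq0$ a.s., and there is a number $m_t=m_t(f)\geq1$ with $\norm{a_t/m_t}_p+\norm{m_t/a_t}_p\leq C_{p,t}$. In particular, for every $M>0$,
\begin{equation}\label{eq:boost}
 \norm{a_t}_p\,\PP(a_t\leq M)\leq C_{p,t}M\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We check the hypotheses of Proposition~\ref{prop:smallball}. Let $h=(h_n)\colon[0,t]\to\ell^2(\N;\C)$ be bounded with finitely many non-zero components. Add to the equation the drift $\nabla\cdot(ug)$, where $u=\sum_nh_n\sigma_n$. For real $h$ this amounts to replacing $B$ by $B+\int h$. The real part of $u$ does not contribute to \eqref{eq:identity}, and $\abs{\Im u}^2\leq\abs Q\abs{\Im h}^2$ pointwise.

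For the linear equation, Young's inequality and Lemma~\ref{lem:basic}(a) give
\[
 \frac12\frac{\dd}{\dd t}\norm g^2\leq\Re\ip{\cL g,g}+\eps\norm{\nabla g}^2+\frac{\abs Q}{4\eps}\abs{\Im h}^2\norm g^2\leq\Bigl(\omega_\eps+\frac{\abs Q}{4\eps}\abs{\Im h}^2\Bigr)\norm g^2\,.
\]
So the shifted variable satisfies $\abs{X^h}\leq\exp(\frac{\abs Q}{4\eps}\norm{\Im h}_{L^2}^2)$.

For the nonlinear equation, $f^{\Re h}$ stays in $\cX$ by the Cameron--Martin theorem. The complex solution $f^h$ exists locally. By \eqref{eq:identity}, the difference $w=f^h-f^{\Re h}$ satisfies $\frac{\dd}{\dd t}\norm w^2\leq C\norm w^2+C\abs{\Im h}^2$ as long as $\norm w\leq1$. Hence there is $\delta_t>0$, independent of $f$ and $\Re h$, such that $f^h$ exists on $[0,t]$ and is bounded by $R_0+1$ whenever $\norm{\Im h}_{L^2}<\delta_t$. Here we take $X^h=f^h_t/(\mathrm e(R_0+1))$, so that $-\log\norm X=a_t$.

In both cases the flux $F$ is a continuous complex polynomial in the solution and in $h$. Let $h$ vary in a finite-dimensional space. By \eqref{eq:identity} and Gronwall's lemma, an increment $z$ of $h$ changes the solution by $O(\abs z)$. For the same reason this change differs by $O(\abs z^2)$ from the solution of the linearised equation, which is complex linear in $z$. The constants are deterministic, so $h\mapsto X^h\in L^2(\Omega)$ is holomorphic. Proposition~\ref{prop:smallball} gives (a) and the first part of (b). Finally, $m_t\PP(a_t\leq M)\leq M\,\E[m_t/a_t]$ gives \eqref{eq:boost}.
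\end{proof}

\section{The linearised equation}\label{sec:linear}
In this section $\theta$ is aperiodic and $k_*\defeq(1,0,\dots,0)$.

\subsection{Transfer between modes}
By It\^o's formula, as in \cite[Lem.~2]{Gal}, the spectrum $Y_k(t)\defeq\E\abs{\ip{\Phi_tf,e_k}}^2$ solves
\begin{equation}\label{eq:spectrum}
 Y_k'=2\Re\gamma_k\,Y_k+8\pi^2K^2\sum_l\theta_l^2\abs{P_lk}^2(Y_{k-l}-Y_k)\,.
\end{equation}

\begin{lemma}\label{lem:path}
If $M\geq2$, $j,k\in\Z^d_0$, $\abs j,\abs k\leq M$ and $t\in[\frac12,1]$, then $Y_k(t)\geq\mathrm e^{-CM\log M}Y_j(0)$.
\end{lemma}
\begin{proof}
Fix a finite symmetric set $S\subset\supp\theta$ that generates $\Z^d$. There is a path from $j$ to $k$ through $k_*$ with at most $CM$ steps, all in $S$. We modify it twice. First, replace each passage $-l\to0\to l'$ through the origin by
\[
 -l\to m-l\to m\to m+l'\to l'\,,\qquad m\in S\setminus\{l,-l'\}\,.
\]
Second, replace each step $i\to i+l$ with $l$ parallel to $i$ by $i\to i+m\to i+m+l\to i+l$, with $m\in S$ not parallel to $l$. The new path has at most $CM$ steps and stays in $\{0<\abs i\leq CM\}$. Each of its steps $i\to i+l$ has $l$ not parallel to $i$, so that $\abs{P_li}\geq1/\abs l$.

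For such a step, \eqref{eq:spectrum} gives $Y_{i+l}'\geq-CM^2Y_{i+l}+cK^2Y_i$. With $\delta=cM^{-2}$ this implies $Y_{i+l}(s+\delta)\geq cK^2M^{-2}Y_i(s)$. We choose $\delta$ so that the steps take total time at most $\frac12$. The remaining time is spent at $k_*$, where $Y_{k_*}'\geq-CY_{k_*}$. Multiplying the bounds proves the claim.
\end{proof}

To test against functions other than Fourier modes, we average over translations $\tau_zg\defeq g(\cdot+z)$. Let $Z$ be a Brownian motion in $\R^d$ independent of the noise, and put $\tilde\Phi_t\defeq\tau_{Z_t}\Phi_t$.

\begin{lemma}\label{lem:coeff}
For $\norm f=\norm\phi=1$, with $\phi$ possibly complex, and $t\in[\frac12,1]$,
\[
 \bigl\|\log\abs{\ip{\tilde\Phi_tf,\phi}}\bigr\|_p\leq C_p\bigl(A(f)+A(\phi)\bigr)^{9/8}\,.
\]
\end{lemma}
\begin{proof}
By L\'evy's theorem, the processes $\int_0^te_l(Z_s)\,\dd B^{(j)}(s,l)$ have the same joint law as the $B^{(j)}(t,l)$ and are independent of $Z$. Apply It\^o's formula to each Fourier coefficient. It shows that $\tilde\Phi$ is the solution operator of \eqref{eq:linear} driven by these processes, with the $d$ constant coordinate fields added and driven by $Z$. So Lemma~\ref{lem:analytic}(a) applies to $\tilde\Phi$.

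Let $M=A(f)+A(\phi)$, and let $j$ and $k$ attain the minima in $A(f)$ and $A(\phi)$. Then $\abs j,\abs k\leq M$ and $\abs{\widehat f(j)\widehat\phi(k)}\geq\mathrm e^{-M}$. The density of $Z_t$ on $\T^d$ is bounded below, so Parseval's identity and Lemma~\ref{lem:path} give
\[
 \E\abs{\ip{\tilde\Phi_tf,\phi}}^2\geq c\sum_i\abs{\widehat\phi(i)}^2Y_i(t)\geq\mathrm e^{-CM\log M}\,.
\]
Lemma~\ref{lem:analytic}(a) with $\eps=\frac12$ yields the bound $C_pM\log^2M\leq C_pM^{9/8}$.
\end{proof}

Take $\phi=e_{k_*}$, for which the translation does not change the modulus. Since $\norm{\Phi_t}\leq\mathrm e^{C_0t}$, we find that for all $f\neq0$ and $t\in[\frac12,1]$,
\begin{equation}\label{eq:onestep}
 \norm{a(\Phi_tf)-a(f)}_p+\norm{A(\Phi_tf)}_p\leq C_pA(f)^{9/8}\,.
\end{equation}
In particular, $\Phi_tf$ almost surely never vanishes.

\subsection{Return to low frequencies}
\begin{lemma}\label{lem:return}
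For $f\neq0$ and $n\in\N$ we have $\norm{A(\Phi_nf)}_p\leq C_pA(f)^{(7/8)^n}$.
\end{lemma}
\begin{proof}
Put $D_t\defeq12^3+C_0t+a(\Phi_tf)-a(f)$, so that $D_t'\geq\frac12N(\Phi_tf)^2$. Let $\sigma$ be the first time at which $A(\Phi_tf)\leq C_1D_t^{2/3}$. Before $\sigma$, \eqref{eq:AN} gives $D'\geq\frac12D^{4/3}$, that is, $(D^{-1/3})'\leq-\frac16$. Since $D_0^{-1/3}=\frac1{12}$ and $D$ stays finite, $\sigma\leq\frac12$. We apply \eqref{eq:onestep} on $[\sigma,1]$ by the strong Markov property, and then on $[0,1]$:
\[
 \norm{A(\Phi_1f)}_p\leq C_p\norm{A(\Phi_\sigma f)^{9/8}}_p\leq C_p\norm{D_1}_p^{3/4}\leq C_pA(f)^{27/32}\leq C_pA(f)^{7/8}\,.
\]
By Jensen's inequality, $x_n\defeq\norm{A(\Phi_nf)}_p$ satisfies $x_{n+1}\leq C_px_n^{7/8}$, and the claim follows.
\end{proof}

\subsection{The corrector}\label{sub:corrector}
\begin{proposition}\label{prop:V}
The exponent $\lambda$ is finite, and there is a measurable $V\colon L^2_0\setminus\{0\}\to\R$ such that
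\begin{gather}
 \E V(\Phi_1f)=V(f)-\lambda\,,\qquad0\leq V(f)-a(f)\leq CA(f)^{9/8}\,,\label{eq:V}\\
 V(f)-V(g)\leq C_pA(f)^{9p/8}s^{1-p}\qquad\text{if }\norm{g-f}\leq\mathrm e^{-s}\norm f,\ s\geq1\,.\label{eq:Vcont}
\end{gather}
Moreover, for $\norm f=1$ and $n\in\N$,
\begin{equation}\label{eq:growth}
 \bigl|\E\log\norm{\Phi_nf}-n\lambda\bigr|\leq CA(f)^{9/8}\,.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1 (the adjoint chain).}
Let $S_t$ be the semigroup generated by $\cL+\frac12Q:\mathrm D^2$. Iterating the mild formulation shows that the $m$-th Wiener chaos of $\Phi_1f$ is
\[
 \sum_{n_1,\dots,n_m}\int_{0<s_1<\dots<s_m<1}S_{1-s_m}(\sigma_{n_m}\cdot\nabla)\cdots S_{s_2-s_1}(\sigma_{n_1}\cdot\nabla)S_{s_1}f\,\dd B^{n_1}_{s_1}\cdots\dd B^{n_m}_{s_m}\,.
\]
Take adjoints and replace $B_s$ by $B_{1-s}-B_1$. This shows that $\Phi_1^*$ has the law of $\Phi_1$ for the potential $W(-\,\cdot)$. Hence \eqref{eq:onestep} and Lemma~\ref{lem:return} apply to products of independent copies of $\Phi_1^*$.

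Consider the Markov chain $\phi\mapsto\Phi_1^*\phi/\norm{\Phi_1^*\phi}$ on the unit sphere of $L^2_0$, started from a fixed point. It is Feller, and each moment of $A$ is bounded along it. The high modes of the new state have norm at most $\norm{(1-\pi_R)\Phi_1^*}/\norm{\Phi_1^*\phi}$. By Lemma~\ref{lem:basic}(d) and \eqref{eq:onestep}, this tends to zero in probability as $R\to\infty$, uniformly in time. So the chain is tight, and it has a stationary law $\nu$ under which $A$ has all moments. The law of the noise is translation invariant, so by averaging we may assume that $\nu$ is too. The number $\lambda_\nu\defeq\int\E\log\norm{\Phi_1^*\phi}\,\nu(\dd\phi)$ is finite by \eqref{eq:onestep}.

\emph{Step 2 (definition of $V$).}
Put
\[
 X_f(\phi)\defeq\log\frac{\norm f}{\abs{\ip{f,\phi}}}\geq0\,,\qquad V(f)\defeq a(f)+\int X_f\,\dd\nu\,.
\]
If $\phi$ has law $\nu$ and is independent of $\tilde\Phi_1$, then $\tilde\Phi_1^*\phi/\norm{\tilde\Phi_1^*\phi}$ has law $\nu$ as well. For $\norm f=1$, the variable $X_f$ therefore has the law of $\log\norm{\tilde\Phi_1^*\phi}-\log\abs{\ip{\tilde\Phi_1f,\phi}}$. The first term is at most $C_0$, so Lemma~\ref{lem:coeff} gives
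\[
 \norm{X_f}_{L^p(\nu)}\leq C_pA(f)^{9/8}\,.
\]
This proves the bounds in \eqref{eq:V}. It also proves \eqref{eq:Vcont}, by Markov's inequality and
\[
 V(f)-V(g)\leq\int\log(1+\mathrm e^{X_f-s})\,\dd\nu\leq\mathrm e^{-s/2}+\int_{\{X_f>s/2\}}(1+X_f)\,\dd\nu\,.
\]
Up to an additive constant, $V(f)=-\int\log\abs{\ip{f,\phi}}\,\nu(\dd\phi)$. Since $\ip{\Phi_1f,\phi}=\ip{f,\Phi_1^*\phi}$, stationarity gives $\E V(\Phi_1f)=V(f)-\lambda_\nu$. Iterating this and using Lemma~\ref{lem:return}, we get \eqref{eq:growth} with $\lambda_\nu$ in place of $\lambda$. In particular $\lambda_\nu\leq\lambda$.

\emph{Step 3 ($\lambda\leq\lambda_\nu$).}
Let $(\phi_i)$ be an orthonormal basis of $L^2_0$, and let $(\zeta_i)$ be independent standard Gaussians, independent of the noise. By Lemma~\ref{lem:basic}(d), $g\defeq\sum_i\zeta_i\Phi_1\phi_i$ satisfies $\E\norm g^2<\infty$. Conditioning on everything but $\zeta_1$ gives $\PP(\abs{\widehat g(k_*)}\leq s\abs{\ip{\Phi_1\phi_1,e_{k_*}}})\leq s$. By Lemma~\ref{lem:coeff}, it follows that $\log\norm g$ and $A(g)$ have all moments. Given the noise, $\Phi_{1,n+1}g$ is Gaussian, and its standard deviation in a suitable direction is $\norm{\Phi_{n+1}}$. Therefore
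\[
 \E\log\norm{\Phi_{n+1}}+\E\log\abs{\zeta_1}\leq\E\log\norm{\Phi_{1,n+1}g}\leq n\lambda_\nu+\E\log\norm g+C\,\E A(g)^{9/8}\,.
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Dependence on the noise intensity}
\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $K$ range over a bounded interval $(0,K_1]$ and put $\varkappa\defeq\log(\mathrm e+1/K)$. A lower bound on $K$ was used only in Lemma~\ref{lem:path}, whose constant is at most $C\varkappa$. The constants in Lemma~\ref{lem:coeff} and \eqref{eq:onestep} are then at most $C_p\varkappa^2$. All later constants arise from these by finitely many sums, products and powers. So the constant in \eqref{eq:growth} is at most $C\varkappa^C$, with $C$ independent of $K\leq K_1$.

\emph{Continuity.} By coercivity, $K\mapsto\Phi_nf$ is continuous into $L^2(\Omega;L^2_0)$. By \eqref{eq:onestep} and Lemma~\ref{lem:return}, $\log\norm{\Phi_nf}$ is bounded in $L^2(\Omega)$, locally uniformly in $K>0$. Hence $n^{-1}\E\log\norm{\Phi_nf}$ is continuous in $K$. By \eqref{eq:growth} it converges to $\lambda$ locally uniformly.

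\emph{Weak noise.} Choose $k$ with $\Re\gamma_k=\lambda_0$, and take $f=\sqrt2\cos(2\pi k\cdot x)$, $\phi=e_k$, $\eps=K^2$ and $n=\lceil K^{-2}\rceil$. Equation \eqref{eq:spectrum} gives $Y_k(n)\geq c\,\mathrm e^{2\lambda_0n}$. Both $\abs Q/\eps$ and $n\abs{\omega_\eps-\lambda_0}$ are bounded, so Lemma~\ref{lem:analytic}(a) gives $\E\log\norm{\Phi_nf}\geq\lambda_0n-C$, uniformly in small $K$. With \eqref{eq:growth} we obtain
\[
 \lambda_0-CK^2\varkappa^C\leq\lambda(K)\leq\lambda_0\,.
\]

\emph{Strong noise.} Put $y_k\defeq\int_1^2\E\norm{\Phi_t^*e_k}^2\,\dd t$. Sum \eqref{eq:energy} over an orthonormal basis of initial data and use Lemma~\ref{lem:basic}(d). This bounds $\sum_k\abs k^2y_k$ uniformly in $K$, so these sequences are relatively compact in $\ell^1$. Now sum \eqref{eq:spectrum} in the same way, integrate over $[1,2]$ and divide by $K^2$. We see that every limit point $\bar y$ as $K\to\infty$ satisfies
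\[
 \sum_l\theta_l^2\abs{P_lk}^2(\bar y_{k-l}-\bar y_k)=0\qquad\text{for all }k\in\Z^d_0\,.
\]
Let $k$ maximise $\bar y$, and choose $l\in\supp\theta$ not parallel to $k$. Then $\bar y_{k-nl}=\bar y_k$ for all $n\in\N$, which forces $\bar y=0$. Consequently $\int_1^2\mathrm e^{2\lambda t}\,\dd t\leq\int_1^2\E\norm{\Phi_t}^2\,\dd t\leq\sum_ky_k\to0$.
\end{proof}

\section{Uniqueness and non-uniqueness of the invariant measure}\label{sec:proof}
\subsection{Negative exponent}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $T\geq1$, the variables $\zeta_n\defeq\norm{\Phi_{nT,(n+1)T}}$ are i.i.d.\ and bounded. By Lemma~\ref{lem:basic}, for $n\geq1$,
\begin{equation}\label{eq:recursion}
 r_{nT}\leq R_0\,,\qquad r_{(n+1)T}\leq(\zeta_n+C_Tr_{nT})\,r_{nT}\,.
\end{equation}
Choose $T$ with $\E\log\zeta_1<0$, and then $\delta,p\in(0,1)$ with $\E(\zeta_1+C_T\delta)^p<1$. Put $U_n\defeq\min(r_{nT},\delta)^p$. On $\{r_{nT}\leq\delta\}$ we use \eqref{eq:recursion}. On $\{r_{nT}>\delta\}$, Lemma~\ref{lem:reach} shows that $r_{(n+1)T}\leq\delta/2$ with conditional probability bounded below. In both cases $\E[U_{n+1}\mid\cF_{nT}]\leq\varrho U_n$ for a fixed $\varrho<1$. Since $r_t\leq CU_n$ for $t\in[nT,(n+1)T]$, we obtain $\E r_t\leq C\mathrm e^{-ct}$ and $r_t\to0$ a.s. In particular, $\delta_{\unif}$ is the only invariant probability measure.

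Now let $T\geq1$ and $\eps>0$ be arbitrary. Eventually $C_Tr_{nT}\leq\eps$, so \eqref{eq:recursion} and the law of large numbers give $\limsup_tt^{-1}\log r_t\leq T^{-1}\E\log(\zeta_1+\eps)$. Let $\eps\to0$ and then $T\to\infty$.
\end{proof}

\subsection{Comparison with the linearisation}
From now on $\theta$ is aperiodic. The linearisation is accurate on the sets
\[
 \cG(L)\defeq\bigl\{f\in\cX\setminus\{0\}:a(f)\geq L,\ A(f)\leq a(f)^{2/3}\bigr\}\,.
\]
By \eqref{eq:V}, there is $C_2\geq1$ such that $a\leq V\leq C_2a$ on $\cG(1)$.

\begin{lemma}\label{lem:good}
There is $L_0$ such that the following holds for $f\in\cX\setminus\{0\}$ with $a\defeq a(f)\geq L_0$.
\begin{enumerate}
\item[(a)] By time $Ca^{-1/3}\leq1$, the solution has entered $\cG(a)$ or vanished. Until then $a_t\geq a$.
\item[(b)] Let $f\in\cG(L_0)$, let $1\leq T\leq\lceil\log a\rceil$ be an integer, and put $g\defeq\Phi_Tf$. Then $\norm{V(g)}_2\leq Ca$, and there is an event $E$ with $\PP(E^{\mathrm c})\leq a^{-8}$ on which
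\[
 f_T\in\cG(a/2)\,,\quad a_T\leq2a\,,\quad A(f_T)\leq A(g)+1\,,\quad\abs{V(f_T)-V(g)}\leq a^{-3}\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
While $A(f_t)>a_t^{2/3}$, the bounds \eqref{eq:AN} and \eqref{eq:depth} give $a_t'\geq ca_t^{4/3}$. Solutions of this inequality increase and blow up by time $Ca^{-1/3}$. This proves (a).

For (b), Lemma~\ref{lem:return} and \eqref{eq:onestep} give
\[
 \norm{A(g)}_p\leq C_pa^{7/12}\,,\qquad\norm{a(g)-a}_p\leq C_pTa^{3/4}\,.
\]
With \eqref{eq:V} this bounds $\norm{V(g)}_2$. Taking $p$ large, it also shows that
\[
 E\defeq\{\abs{a(g)-a}\leq a/4,\ A(g)\leq a^{3/5}\}
\]
satisfies $\PP(E^{\mathrm c})\leq a^{-8}$ when $L_0$ is large. On $E$, Lemma~\ref{lem:basic}(c) gives
\[
 \norm{f_T-g}\leq Ca^C\mathrm e^{-2a}\leq\mathrm e^{-a/2}\min(\norm g,\norm{f_T})\,.
\]
By \eqref{eq:Acont}, $A(f_T)\leq A(g)+1\leq(a/2)^{2/3}$, and the first three assertions follow. Applying \eqref{eq:Vcont} in both directions with $s=a/2$ gives $\abs{V(f_T)-V(g)}\leq C_pa^{1-p/4}$. Take $p=20$.
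\end{proof}

\subsection{Vanishing exponent}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\psi(v)\defeq v-\log v$, which is increasing and $1$-Lipschitz on $[1,\infty)$. Put $H\defeq\psi\circ V$ on $\cG(1)$ and $H\defeq0$ elsewhere. Then $a/2\leq H\leq C_2a$ on $\cG(1)$.

\emph{Step 1 (a submartingale).}
We claim that, for all large $L$,
\begin{equation}\label{eq:sub}
 \E H(f_T)\geq H(f)\qquad\text{for }f\in\cG(L)\text{ and }T=T(f)\defeq\lceil\log a(f)\rceil\,.
\end{equation}
Write $a=a(f)$. Since $\lambda=0$, the sequence $M_n\defeq V(\Phi_nf)$ is a martingale, and $M_T\geq a-C_0T\geq1$. Lemma~\ref{lem:good}(b), with the Cauchy--Schwarz inequality on $E^{\mathrm c}$, gives
\[
 \E H(f_T)\geq\E\psi(M_T)-Ca^{-3}\,.
\]

By Lemma~\ref{lem:return} and the choice of $T$, we have $\E A(\Phi_{T-1}f)\leq C$. So there is a constant $C_3$ such that $M_{T-1}\leq a(\Phi_{T-1}f)+C_3$ with probability at least $\frac12$. The event $\{\norm{\Phi_{T-1,T}}\leq\mathrm e^{-C_3-1}\}$ is independent of this one, and has a fixed positive probability by Lemma~\ref{lem:reach}. When both occur, $M_T\geq M_{T-1}+1$. Hence
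\[
 \E\abs{M_T-M_0}\geq\tfrac12\E\abs{M_T-M_{T-1}}\geq c\,.
\]
The function $\chi(x)\defeq x-\log(1+x)$ is convex, increases on $[0,\infty)$ and satisfies $\chi(x)\geq\chi(\abs x)$ for $x>-1$. Since $\E M_T=M_0\leq C_2a$, Jensen's inequality yields
\[
 \E\psi(M_T)-\psi(M_0)=\E\chi\Bigl(\frac{M_T-M_0}{M_0}\Bigr)\geq\chi(c/M_0)\geq ca^{-2}\,.
\]
This proves \eqref{eq:sub}.

\emph{Step 2 (infinite mean return time).}
Let $\tau\defeq\inf\{t:a_t\leq L/2\}$. We claim that $\E\tau=\infty$ whenever $f\in\cX$ and $a(f)>2C_2L$. The state $0$ is absorbing, so by Lemma~\ref{lem:good}(a) and the strong Markov property we may assume $f\in\cG(L)$.

Put $t_0=0$ and $t_{j+1}=t_j+T(f_{t_j})$, and stop at the first index $J$ with $f_{t_J}\notin\cG(L)$. During a step that starts at depth $a\geq L$, the depth stays above $a-C_0\lceil\log a\rceil>L/2$. So $t_j<\tau$ for all $j\leq J$. Suppose that $\E\tau<\infty$. Then $J<\infty$ a.s., and $a_t\leq L/2+C_0\tau$ for $t\leq\tau$. The submartingale $H(f_{t_{j\wedge J}})$ is therefore dominated by an integrable variable. This gives the contradiction
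\[
 a(f)/2\leq H(f)\leq\E H(f_{t_J})\leq C_2L\,.
\]

\emph{Step 3 (conclusion).}
Let $\mu$ be an invariant probability measure for $(f_t)$. It is carried by $\cX$. Let $D\defeq\{f\in\cX:a(f)\leq L/2\}$ and $\mathcal R\defeq\min\{n\geq1:f_n\in D\}$. Kac's lemma gives $\int_D\E_f\mathcal R\,\mu(\dd f)\leq1$. On the other hand, $\PP(a_1>2C_2L)>0$ for every $f\in\cX$ by Lemma~\ref{lem:reach}, so $\E_f\mathcal R=\infty$ by Step~2. Hence $\mu(D)=0$. Since $L$ is arbitrarily large, $\mu$ is concentrated at $f=0$.
\end{proof}

\subsection{Positive exponent}
We now have to follow the solution on the event $E^{\mathrm c}$ and far from $\unif$, where the linearisation gives no information. The next lemma does this.

\begin{lemma}\label{lem:doubling}
For every $f\in\cX\setminus\{0\}$ the solution a.s.\ never vanishes, and each $a_t$ has all moments. Moreover $\norm{a_3/a_1}_2\leq C$, with $C$ independent of $f$.
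\end{lemma}
\begin{proof}
Let $s\in(0,1]$ and $T\in\N$, and suppose that $\PP(f_s\neq0)>0$. Let $m_s$ be as in Lemma~\ref{lem:analytic}(b). We show that
\begin{equation}\label{eq:doubling}
 \norm{a_T}_p\leq C_{p,s,T}\,m_s\,.
\end{equation}
Choose $L\geq\max(L_0,\mathrm e^T)$ so large that the time in Lemma~\ref{lem:good}(a) is at most $s/2$ for depths at least $L$. By Lemma~\ref{lem:reach}, $\PP(a_{s/2}\geq L)\geq2p_0$, where $p_0>0$ depends on $s$ and $T$ but not on $f$. By Markov's inequality, with probability at least $p_0$ we have in addition $a_s\leq C_{s,T}m_s$. On this event the solution does not vanish by time $s$. So by Lemma~\ref{lem:good}(a) it visits the set
\[
 \cG(L)\cap\{a\leq C_{s,T}m_s+C_0\}
\]
by time $s$. Apply Lemma~\ref{lem:good}(b) at the first such visit $\sigma$. With conditional probability at least $\frac12$ we have $a_T\leq a_{\sigma+T}+C_0\leq2a_\sigma+C_0$. Thus $\PP(a_T\leq C_{s,T}m_s)\geq p_0/2$, and \eqref{eq:boost} gives \eqref{eq:doubling}.

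By continuity of paths, $\PP(f_s\neq0)>0$ for some small $s$. So \eqref{eq:doubling} shows that every $a_T$ has all moments. We may then take $s=1$ and $T=3$, and obtain $\norm{a_3/a_1}_2\leq\norm{a_3/m_1}_4\norm{m_1/a_1}_4\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We choose $R_0$ so large that $\rho_0-\unif\in\cX$. Put $\Psi\defeq V^2+A^3$, so that $0\leq\Psi\leq Ca^2$ on $\cG(1)$.

\emph{Step 1 (drift).}
Let $f\in\cG(L)$ with $L\geq L_0+C_0$ large, and write $a=a(f)$. Let $\sigma\defeq\inf\{t\geq1:f_t\in\cG(1)\}$. Lemmas~\ref{lem:good}(a) and~\ref{lem:doubling} give $\sigma\leq2$. Lemma~\ref{lem:good}(b) with $T=2$, together with \eqref{eq:boost}, gives
\begin{equation}\label{eq:sup}
 \Bigl\|\sup_{t\leq2}a_t\Bigr\|_4\leq Ca\,.
\end{equation}
Now take $g$ and $E$ from Lemma~\ref{lem:good}(b) with $T=1$. By \eqref{eq:sup}, $\E[\Psi(f_\sigma);E^{\mathrm c}]\leq C$. On $E$ we have $\sigma=1$ and $\Psi(f_1)\leq V(g)^2+8A(g)^3+C$. By \eqref{eq:V}, \eqref{eq:onestep} and Lemma~\ref{lem:return},
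\[
 \E V(g)^2\leq V(f)^2-2\lambda V(f)+CA(f)^{9/4}\,,\qquad\E A(g)^3\leq CA(f)^{21/8}\,.
\]
The function $x\mapsto Cx^{21/8}-x^3$ is bounded above on $[1,\infty)$. We can therefore fix $L$ so large that
\begin{equation}\label{eq:drift}
 \E\Psi(f_\sigma)\leq\Psi(f)-2\lambda a+C\leq\Psi(f)-\lambda a\,.
\end{equation}

\emph{Step 2 (one excursion).}
Let $\tau_s\defeq\inf\{t\geq s:a_t\leq L\}$. For $f\in\cG(L)$, repeat the step above, producing stopping times $0=t_0<t_1<\cdots$, until the first index $J$ with $a_{t_J}<L$. Summing \eqref{eq:drift} gives $\lambda\,\E\sum_{j<J}a_{t_j}\leq\Psi(f)$. Since $\tau_0\leq t_J$, the bound \eqref{eq:sup} yields $\E\int_0^{\tau_0}a_t\,\dd t\leq Ca(f)^2$.

For a general $f\in\cX\setminus\{0\}$, either $\tau_0=0$ or the solution enters $\cG(L)$ by time $1$. Up to that time its depth is at most $a_1+C_0$. In all cases,
\begin{equation}\label{eq:excursion}
 \E\int_0^{\tau_0}a_t\,\dd t\leq C\,\E a_1^2\,.
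\end{equation}

\emph{Step 3 (summing the excursions).}
Let $I$ consist of $1$ and of all integers $n\geq2$ with $a_n\leq L+C_0$. For $t\geq1$, let $n$ be the largest element of $I$ in $[1,t]$. If $a_s\leq L$ for some $s\geq1$, then $\lfloor s\rfloor\in I$. Hence $t\in[n,\tau_{n+1}]$. Applying \eqref{eq:excursion} at time $n+1$, we get
\[
 \E\int_1^Sa_t\,\dd t\leq C\sum_{1\leq n\leq S}\E[a_{n+2}^2;\,n\in I]\leq C\,\E a_3^2+C\sum_{2\leq n\leq S}\E\Bigl(\frac{a_{n+2}}{a_n}\Bigr)^2\leq C\,\E a_3^2+CS\,.
\]
The last step is Lemma~\ref{lem:doubling} applied at time $n-1$. This proves the asserted bound.

\emph{Step 4 (conclusion).}
By \eqref{eq:energy}, $S^{-1}\int_0^S\E\norm{\nabla f_t}^2\,\dd t$ is bounded for $S\geq1$. So the time-averaged laws are tight in $\cX$, and by the Feller property each limit point $\mu$ is invariant. The function $a$ is positive and lower semicontinuous, so Step~3 gives $\int a\,\dd\mu<\infty$. Hence $\mu$ does not charge $f=0$.
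\end{proof}

\section{An explicit example}\label{sec:example}
We take a Kuramoto-type potential and the noise with the lowest frequencies,
\[
 W(x)=-2w\sum_{i=1}^d\cos(2\pi x_i)\,,\qquad\theta_k=1\text{ if }\abs k=1\,,\quad\theta_k=0\text{ otherwise}\,.
\]
Without noise, $\unif$ is linearly unstable exactly when $w>1$. The following bound adapts the idea behind the lower bound of Chemnitz and Chemnitz \cite{CC} for the 4-modes model.

\begin{corollary}
We have $\lambda\geq\alpha\defeq4\pi^2(w-1-2(d-1)K^2)$. In particular, \eqref{eq:SPDE} has more than one invariant probability measure if $2(d-1)K^2<w-1$.
\end{corollary}
\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors. The law of $\xi$ does not depend on the choice of the $v_k^{(j)}$, so for $\abs k=1$ we take them among these. Let $g_t=\Phi_tf$, with $f$ chosen so that
\[
 z_t\defeq\mathrm e^{-\alpha t}\bigl(\widehat g_t(\mathbf e_1),\dots,\widehat g_t(\mathbf e_d)\bigr)\in\C^d=\R^{2d}
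\]
has $z_0\neq0$. By the It\^o form of \eqref{eq:linear}, $z$ is a martingale. Its $i$-th complex component is driven only by the fields pointing in the direction $\mathbf e_i$. The density $\Sigma$ of its covariation is therefore block diagonal. The $i$-th block has trace $8\pi^2K^2\mathrm e^{-2\alpha t}\sum_{j\neq i}s_{ij}$, where
\[
 s_{ij}\defeq\abs{\widehat g_t(\mathbf e_i+\mathbf e_j)}^2+\abs{\widehat g_t(\mathbf e_i-\mathbf e_j)}^2\,.
\]
Since $g_t$ is real, $s_{ij}=s_{ji}$. So each block carries at most half of the trace, and $2z\cdot\Sigma z\leq\abs z^2\tr\Sigma$. By It\^o's formula, $\log(\abs{z_t}^2+\delta)$ is a submartingale for every $\delta>0$. Letting $\delta\to0$ gives $\E\log\norm{g_t}\geq\alpha t+\log\abs{z_0}$, so $\lambda\geq\alpha$. The last claim follows from Theorem~\ref{thm:main}(iii).
\end{proof}

For $d=2$ and $w>1$, the condition of \cite[Thm.~2.1]{GGM} gives uniqueness when $K^2>16(w-1)$. The corollary shows that uniqueness fails when $K^2<(w-1)/2$. In this example that threshold is therefore optimal up to a constant factor, for all $w>1$.

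\appendix
\section{Small-ball estimates for analytic Wiener functionals}\label{app:smallball}
Let $X=X(B)$ be a measurable function of the Brownian motions $(B^n)$ on $[0,t]$, with values in a separable complex Hilbert space. We consider bounded shifts $h\colon[0,t]\to\ell^2(\N;\C)$ with finitely many non-zero components. An \emph{extension of width} $\delta\in(0,\infty]$ is a family of random variables $X^h$, defined for $\norm{\Im h}_{L^2}<\delta$, with two properties. First, $X^h=X(B+\int h)$ a.s.\ for each real $h$. Second, $h\mapsto X^h\in L^2(\Omega)$ is holomorphic on finite-dimensional subspaces. We put $Y\defeq-\log\norm X$.

\begin{proposition}\label{prop:smallball}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $X$ has an extension of infinite width with $\norm{X^h}\leq\exp(b\norm{\Im h}_{L^2}^2)$ a.s., where $b\geq1$. If $\E\norm X^2\geq\mathrm e^{-M}$ with $M\geq2$, then $\norm Y_p\leq C_p\,bM\log M$.
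\item[(b)] Suppose that $X$ has an extension of width $\delta$ with $\norm{X^h}\leq1/\mathrm e$ a.s., and that $\PP(X\neq0)>0$. Then $Y<\infty$ a.s., and any median $m$ of $Y$ satisfies $\norm{Y/m}_p+\norm{m/Y}_p\leq C_{p,\delta}$.
\end{enumerate}
The constants depend only on their subscripts.
\end{proposition}

We use two classical results.

\smallskip\noindent\emph{Localisation lemma} \cite{LS}. Let $F_1,F_2\colon\R^n\to\R$ be lower semicontinuous and integrable, with positive integrals. Then there are $x_0,x_1\in\R^n$ and an affine function $\ell\geq0$ on $[0,1]$ such that $\int_0^1F_i((1-s)x_0+sx_1)\,\ell(s)^{n-1}\,\dd s>0$ for $i=1,2$.

\smallskip\noindent\emph{Cartan's estimate} \cite[Ch.~I, Thm.~11]{Lev}. Let $g$ be holomorphic on $\{\abs z\leq2\mathrm eR\}$ with $g(0)=1$, and let $0<\eta\leq1$. Outside a family of discs whose radii sum to at most $4\eta R$, every $z$ with $\abs z\leq R$ satisfies
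\[
 \log\abs{g(z)}\geq-\Bigl(2+\log\frac{3\mathrm e}{2\eta}\Bigr)\log\max_{\abs{z'}\leq2\mathrm eR}\abs{g(z')}\,.
\]

\begin{proof}[Proof of Proposition~\ref{prop:smallball}]
Let $v\geq3$, $1\leq u\leq v$ and $0<D_0<D_1$, and suppose that
\begin{equation}\label{eq:quantiles}
 \PP(Y<D_0)>\mathrm e^{-v}\,,\qquad\PP(Y>D_1)>\mathrm e^{-u}\,.
\end{equation}
We first prove that then
\begin{equation}\label{eq:gap}
 D_1\leq C(u+\log v)(D_0+bv)\quad\text{in case (a)}\,,\qquad D_1\leq\mathrm e^{C_\delta\sqrt v}D_0\quad\text{in case (b)}\,.
\end{equation}

\emph{Step 1 (reduction to finite dimensions).}
Choose an orthonormal basis $(h^i)$ of $L^2([0,t];\ell^2(\N;\R))$ consisting of admissible shifts. The Wiener integrals $\zeta_i=\int h^i\,\dd B$ are independent standard Gaussians that determine $B$. Let $\zeta=(\zeta_1,\dots,\zeta_n)$, let $\varphi$ be its density, and write $\E[X\mid\zeta]=X_n(\zeta)$. For a compactly supported mollifier $\kappa$ on $\R^n$, put
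\[
 F(z)\defeq\E\Bigl[X^{\sum_{i\leq n}z_ih^i}\,\frac{\kappa(\zeta)}{\varphi(\zeta)}\Bigr]\,,\qquad z\in\C^n,\ \abs{\Im z}<\delta\,.
\]
This function is holomorphic. It is bounded by $\mathrm e^{b\abs{\Im z}^2}$ in case (a) and by $1$ in case (b). For real $z$ it equals $\int X_n(x+z)\kappa(x)\,\dd x$. So $F(\zeta)\to X$ in probability when we first shrink $\kappa$ and then let $n\to\infty$. The events in \eqref{eq:quantiles} are given by open conditions on $X$. We can therefore fix $n$ and $\kappa$ such that \eqref{eq:quantiles} holds with $F(\zeta)$ in place of $X$.

\emph{Step 2 (reduction to one dimension).}
Apply the localisation lemma to
\[
 \bigl(1_{\{\norm F>\mathrm e^{-D_0}\}}-\mathrm e^{-v}\bigr)\varphi\qquad\text{and}\qquad\bigl(1_{\{\norm F<\mathrm e^{-D_1}\}}-\mathrm e^{-u}\bigr)\varphi\,.
\]
The two sets are disjoint, so the resulting segment is not a point. We parametrise its line by arclength $s$ and regard $F$ as a function of $s$. We obtain a probability measure $\nu$ on a compact interval with
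\[
 \nu(\norm F>\mathrm e^{-D_0})>\mathrm e^{-v}\,,\qquad\nu(\norm F<\mathrm e^{-D_1})>\mathrm e^{-u}\,.
\]
Its density $\varrho$ is such that $\log\varrho(s)+s^2/2$ is concave.

Place the origin where $\varrho$ attains its maximum $\varrho_0$. Then $\varrho(s)\leq\varrho_0\mathrm e^{-s^2/2}$. If $\varrho(s)=\varrho_0\mathrm e^{-y}$, log-concavity between $0$ and $s$ gives $1\geq\varrho_0\abs s(1-\mathrm e^{-y})/y\geq\varrho_0\abs s/(1+y)$. Hence also $\varrho(s)\leq\varrho_0\mathrm e^{1-\varrho_0\abs s}$. Integrating the geometric mean of the two bounds, we find
\[
 \nu(\abs s>r)\leq7\mathrm e^{-\varrho_0r/2-r^2/4}\leq7\mathrm e^{-2v}\leq\tfrac12\mathrm e^{-v}\qquad\text{for }r\defeq\min\bigl(4v/\varrho_0,\sqrt{8v}\bigr)\,.
\]
So there is $s_0\in[-r,r]$ with $\norm{F(s_0)}>\mathrm e^{-D_0}$. Moreover, the set $E\defeq\{s\in[-r,r]:\norm{F(s)}<\mathrm e^{-D_1}\}$ has length
\[
 \abs E\geq\frac{\mathrm e^{-u}}{2\varrho_0}\geq\frac{r\,\mathrm e^{-u}}{8v}\,.
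\]
Put $g(s)\defeq\ip{F(s),F(s_0)}/\norm{F(s_0)}$. This scalar holomorphic function satisfies $\abs g\leq\norm F$ and $\abs{g(s_0)}>\mathrm e^{-D_0}$.

\emph{Step 3 (proof of \eqref{eq:gap}).}
In case (a), apply Cartan's estimate to $g(s_0+\cdot)/g(s_0)$ with $R=2r$ and $\eta=\mathrm e^{-u}/(256v)$. The logarithm of the maximum is at most $D_0+Cbv$. The exceptional discs cover a length of at most $16\eta r<\abs E$ on the real line. The estimate therefore holds at some point of $E$, which gives \eqref{eq:gap}.

In case (b), put $R=\min(r,\delta/6)$. Suppose that $\log\abs{g(s)}\geq-D$ at a real point $s$. Cartan's estimate with $\eta=\frac1{32}$ shows that each of the intervals $s\pm[R/2,R]$ contains a point where $\log\abs g\geq-CD$. Starting from $s_0$, we thus cover $[-r,r]$ by at most $Cr/R$ intervals $[s_j-R,s_j+R]$ with $\log\abs{g(s_j)}\geq-C^{r/R}D_0$. Apply the estimate once more at each $s_j$, with $\eta=c\,\mathrm e^{-u}/v$. For small $c$, the exceptional length $C\eta r$ is less than $\abs E$. Hence $D_1\leq C(u+\log v)C^{r/R}D_0$. Since $r/R\leq1+6\sqrt{8v}/\delta$, this gives \eqref{eq:gap}.

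\emph{Step 4 (conclusion).}
In case (a) we have $\norm X\leq1$, so $Y\geq0$ and $\PP(Y<2M)\geq\mathrm e^{-M}-\mathrm e^{-4M}>\mathrm e^{-2M}$. Take $D_0=2M$ and $v=2M+u$ in \eqref{eq:gap}. This gives $\PP(Y>Cbu^2M\log M)\leq\mathrm e^{-u}$ for all $u\geq1$, and (a) follows.

In case (b), choose $D_0$ with $\PP(Y<D_0)>0$ and let $u=v\to\infty$ in \eqref{eq:gap}. This shows that $Y<\infty$ a.s. Let $m\geq1$ be a median. Apply \eqref{eq:gap} with $u=v$, once with $D_0=2m$ and once with $D_1=m/2$. We obtain $\PP(\abs{\log(Y/m)}>C_\delta\sqrt v)\leq2\mathrm e^{-v}$ for all $v\geq3$, and (b) follows.
\end{proof}

\end{document}
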